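\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\mathbf 1}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\dist}{dist}

\title[The ratio criterion for Kesten's tree]{A short proof of the ratio
criterion for local convergence to Kesten's tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

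\begin{document}

\begin{abstract}
Abraham and Delmas characterized, by a ratio condition, the convergence
to Kesten's tree of a Galton-Watson tree conditioned on a large value of
an additive functional. We give a short proof of their theorem, in the
critical and sub-critical cases. Sufficiency follows from one inequality
and Fatou's lemma, and necessity from Bayes' formula. We then treat the
conditioning on the number of vertices with out-degree in a given set
without the strong ratio theorem.
\end{abstract}

\keywords{Galton-Watson tree, Kesten's tree, local limit, conditioning}
\subjclass[2020]{60J80, 60B10}

\maketitle

\section{Introduction}

A critical or sub-critical Galton-Watson (GW) tree $\tau$ is finite, but
it may be conditioned to be large. {\sc Kesten} \cite{kesten} showed that
conditioning on a large height produces, in the local limit, a tree
$\tau^*$ with one infinite branch. This is the size-biased tree, see {\sc
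Lyons}, {\sc Pemantle} and {\sc Peres} \cite{lpp}. For a critical
offspring distribution, the same limit arises from a large total progeny,
see {\sc Kennedy} \cite{kennedy} and {\sc Janson} \cite{janson}, and from
a large number of leaves, see {\sc Curien} and {\sc Kortchemski}
\cite{ck}.

\medskip
{\sc Abraham} and {\sc Delmas} \cite[Theorem 3.1]{ad} explained these
results by one criterion. Let $A$ be a functional which is additive under
grafting, and let $\A_n$ be $\{A=n\}$ or $\{A\ge n\}$. For a critical
tree, and up to periodicity, they proved the equivalence of:
\begin{itemize}
\item $\P(\tau\in\A_{n+1})/\P(\tau\in\A_n)$ tends to $1$;
\item $\tau$ conditioned on $\{\tau\in\A_n\}$ converges locally to $\tau^*$.
\end{itemize}
Their theorem also covers sub-critical trees when $A$ behaves like the
height. We give a simpler proof of the whole statement, see Theorem
\ref{theo:main}. Two of its hypotheses have to be worded with some care,
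see Remarks \ref{rem:add} and \ref{rem:span}.

\medskip
The proof in \cite{ad}, taken up in the lecture notes \cite{notes}, rests
on a topological lemma \cite[Lemma 2.1]{ad}. It says that the singletons,
together with the sets of trees obtained by grafting on a given leaf of a
given tree, determine convergence on the space of trees which are finite
or have a single spine. This is shown by checking a $\pi$-system property
and appealing to a general theorem on weak convergence.

The closest work to ours is that of {\sc He} \cite{he}. He observed that a
lower bound on the law of the first $h$ generations is enough, since no
mass can be lost, and this settles the tail conditionings of critical
trees by monotone functionals. For the conditioning on $\{A=n\}$, however,
\cite[Theorem 2.3]{he} requires $A$ to be defined and additive on forests,
and has the further hypothesis
\[
\liminf_{n\to\infty}
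\frac{\P(A(\text{forest of $k$ GW trees})=n)}{\P(A(\tau)=n)}\ge k
\qquad\text{for all }k\ge 1,
\]
which is then verified separately for each functional. It therefore does
not yield the theorem of \cite{ad}. Let us also mention the sufficient
condition for critical trees of {\sc Bouaziz} \cite{bouaziz}. We know that
paper only from its abstract, and it may overlap with the sufficiency part
of Proposition \ref{prop:crit} below.

\medskip
We borrow the reduction to a lower bound from \cite{he}, and the grafting
identity and the gcd argument from \cite{ad}. What joins them is the
following remark: \emph{in a large tree, each generation has at most one
vertex whose descendants make up all but a bounded part of the tree}. It
gives inequality \eqref{eq:key}, which replaces both the topological lemma
of \cite{ad} and the forest hypothesis of \cite{he}. Separating one large
subtree from small ones is a familiar device, used for instance for the
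width in \cite{he}. The point here is that measuring the subtrees by their
cardinality works for every $A$. The proof needs no metric on trees and no
forests, and uses $\tau^*$ only through the size-biasing formula
\eqref{eq:bias}.

\medskip
Section \ref{sec:back} fixes the notation. Section \ref{sec:main} contains
the theorem and its complete proof. The rest is devoted to applications:
classical conditionings in Section \ref{sec:ex}, and the number of
vertices with out-degree in a given set in Section \ref{sec:LA}.

\section{Background on GW trees}\label{sec:back}

\subsection{Trees and local convergence}

Trees are rooted, ordered and locally finite, with vertices labelled as in
{\sc Neveu} \cite{neveu}. We write $|u|$ for the generation of a vertex
$u$ and $k_u(\bt)$ for its number of children in $\bt$. The height of
$\bt$ is $H(\bt)$, the size of its generation $h$ is $z_h(\bt)$, and its
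restriction to generations $0,\dots,h$ is $r_h(\bt)$. Finite trees form a
countable set $\T_0$. If $x$ is a leaf of $\bt\in\T_0$, then
$\bt\circledast(\bs,x)$ is the tree obtained by identifying the root of
$\bs$ with $x$, and $\T(\bt,x)$ is the set of all such trees as $\bs$
varies.

For random trees, the local convergence $\dist(T_n)\to\dist(T)$ means that
$\P(r_h(T_n)=\bb)\to\P(r_h(T)=\bb)$ for all $h\ge0$ and $\bb\in\T_0$. We
shall use a form of Scheff\'e's lemma: for probability measures $\nu_n$
and $\nu$ on a countable set,
\begin{equation}\label{eq:scheffe}
\liminf_{n}\nu_n(\{b\})\ge\nu(\{b\})\ \text{ for all $b$}
\quad\Longrightarrow\quad
\nu_n(S)\to\nu(S)\ \text{ for all $S$}.
\end{equation}
To see this, apply Fatou's lemma to $S$ and to its complement.

\subsection{GW trees}

Throughout, $p$ is a probability distribution on $\N=\{0,1,\dots\}$ such that
\begin{equation}\label{eq:p}
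p(0)>0,\qquad p(0)+p(1)<1,\qquad \mu:=\sum_k kp(k)\le1,
\end{equation}
and $\tau$ is a GW tree with offspring distribution $p$. Thus $\tau$ is
a.s.\ finite, $\E[z_h(\tau)]=\mu^h$, and
$\P(\tau=\bt)=\prod_{u\in\bt}p(k_u(\bt))$ for $\bt\in\T_0$. Given
$r_h(\tau)$, the subtrees rooted in generation $h$ are independent copies
of $\tau$.

Call $(\bt,x)$ \emph{admissible} if $\P(\tau=\bt)>0$ and $x$ is a leaf of
$\bt$. For such a pair, the product formula shows that
$\P(\tau\in\T(\bt,x))=\prod_{u\in\bt\setminus\{x\}}p(k_u(\bt))>0$ and that
\begin{equation}\label{eq:branch}
\dist(\tau\mid\tau\in\T(\bt,x))=\dist(\bt\circledast(\tau,x)).
\end{equation}

\subsection{Kesten's tree}

In Kesten's tree $\tau^*$ the root is special. A special vertex has $k$
children with probability $kp(k)/\mu$, and one of them, chosen uniformly,
is special. All other vertices reproduce according to $p$. A special
vertex thus has $k$ children, a prescribed one being special, with
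probability $p(k)/\mu$. Summing over the position of the special vertex of
generation $h$ gives the classical formula
\begin{equation}\label{eq:bias}
\P(r_h(\tau^*)=\bb)=\mu^{-h}z_h(\bb)\,\P(r_h(\tau)=\bb).
\end{equation}

\section{Main result}\label{sec:main}

Let $A:\T_0\to\Z$ be \emph{additive}: for each $\bt\in\T_0$ and each leaf
$x$ of $\bt$, there is an integer $D(\bt,x)$ such that
\begin{equation}\label{eq:add}
A(\bt\circledast(\bs,x))=A(\bs)+D(\bt,x)
\end{equation}
for all $\bs\in\T_0$ for which either side is large enough. The threshold
may depend on $(\bt,x)$. Fix $n_0\in\{1,2,\dots,+\infty\}$ and set
\[
\A_n=\{\bt\in\T_0;\ n\le A(\bt)<n+n_0\},\qquad a_n=\P(\tau\in\A_n).
\]
Let $d$ be the greatest common divisor of the $D(\bt,x)$ over admissible
pairs, with $d=0$ if they all vanish.

\begin{theo}\label{theo:main}
Assume \eqref{eq:p} and \eqref{eq:add}, and that $a_n>0$ for large $n$.
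Assume also that either $\mu=1$, or $D(\bt,x)=|x|$ for all $(\bt,x)$. Then
\[
\dist(\tau\mid\tau\in\A_n)\to\dist(\tau^*)
\quad\Longleftrightarrow\quad
\frac{a_{n+d}}{a_n}\to\mu^d .
\]
In particular, the condition $a_{n+1}/a_n\to\mu$ is always sufficient for
the convergence, and it is necessary when $d=1$.
\end{theo}

The last sentence is the theorem of \cite{ad}. Additivity plays no role in
the probabilistic part of the proof, which we therefore state for
arbitrary events.

\begin{prop}\label{prop:crit}
Assume \eqref{eq:p}. Let $\B_n\subset\T_0$ be such that
$\P(\tau\in\B_n)>0$ and $m_n:=\min_{\bt\in\B_n}\Card(\bt)\to\infty$. Set
\[
R_n(\bt,x)=\frac{\P(\bt\circledast(\tau,x)\in\B_n)}{\P(\tau\in\B_n)}\cdot
\]
The following are equivalent:
\begin{itemize}
\item[(i)] $\liminf_n R_n(\bt,x)\ge\mu^{-|x|}$ for all admissible $(\bt,x)$;
\item[(ii)] $\dist(\tau\mid\tau\in\B_n)\to\dist(\tau^*)$;
\item[(iii)] $\lim_n R_n(\bt,x)=\mu^{-|x|}$ for all admissible $(\bt,x)$.
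\end{itemize}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $h$ and $\bb$ with $\P(r_h(\tau)=\bb)>0$, and
let $\Q=\P(\,\cdot\mid r_h(\tau)=\bb)$. For $x$ in generation $h$ of
$\bb$, let $\tau^x$ be $\tau$ with the strict descendants of $x$ erased.
Under $\Q$, the pair $(\tau^x,x)$ is a.s.\ admissible, and the subtree
rooted at $x$ is a GW tree independent of $\tau^x$.

If $x\ne y$, then $\tau^x$ and $\tau^y$ cover $\tau$ and share the root.
So when $\tau\in\B_n$, at most one $x$ satisfies
$\Card(\tau^x)\le m_n/2$. Summing over $x$ and conditioning on $\tau^x$,
we get
\begin{equation}\label{eq:key}
\frac{\Q(\tau\in\B_n)}{\P(\tau\in\B_n)}\ \ge
\sum_{x\in\bb,\ |x|=h}
\E_\Q\Big[R_n(\tau^x,x)\,\ind_{\{\Card(\tau^x)\le m_n/2\}}\Big].
\end{equation}
By Fatou's lemma and (i), the lower limit of each term is at least
$\mu^{-h}$. Multiplying by $\P(r_h(\tau)=\bb)$ and using \eqref{eq:bias}
gives
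\[
\liminf_n\P(r_h(\tau)=\bb\mid\tau\in\B_n)\ \ge\ \P(r_h(\tau^*)=\bb).
\]
This also holds when $\P(r_h(\tau)=\bb)=0$, and \eqref{eq:scheffe} yields (ii).

(ii)$\Rightarrow$(iii). The event $C=\{\tau\in\T(\bt,x)\}$ depends only on
$r_h(\tau)$, where $h=H(\bt)+1$. By \eqref{eq:branch} and Bayes' formula,
then (ii) and \eqref{eq:scheffe}, and finally \eqref{eq:bias},
\begin{equation}\label{eq:bayes}
R_n(\bt,x)=\frac{\P(C\mid\tau\in\B_n)}{\P(C)}
\longrightarrow\frac{\P(\tau^*\in\T(\bt,x))}{\P(C)}
=\mu^{-h}\,\E[z_h(\tau)\mid C].
\end{equation}
On $C$, all of generation $h$ descends from $x$, so the last expectation
is $\mu^{h-|x|}$. This proves (iii), which trivially implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
There are finitely many trees of each size, so Proposition \ref{prop:crit}
applies to $\B_n=\A_n$. Fix $(\bt,x)$ and write $D=D(\bt,x)$. For large
$n$, \eqref{eq:add} says that $\bt\circledast(\bs,x)\in\A_n$ if and only if
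$\bs\in\A_{n-D}$. In both cases of the theorem $\mu^{|x|}=\mu^D$. Hence,
with $c_n=\mu^{-n}a_n$,
\[
\mu^{|x|}R_n(\bt,x)=c_{n-D}/c_n\qquad\text{for large $n$.}
\]
The integers $j$ such that $c_{n-j}/c_n\to1$ form a subgroup of $\Z$. So
(iii) holds if and only if this subgroup contains $d$, that is, if and
only if $a_{n+d}/a_n\to\mu^d$.
\end{proof}

\begin{rem}\label{rem:add}
In the wording of \cite{ad}, \eqref{eq:add} is required when its left side
is large. The proof there uses it when either side is large, as we do, and
all the examples there satisfy this. The one-sided wording would not be
enough. It is satisfied, with $D=0$, by the out-degree $A$ of the root,
because $A(\bt\circledast(\bs,x))$ does not depend on $\bs$ unless $x$ is
the root. If $n_0=1$ and $p$ is critical with $p(n+1)/p(n)\to1$, then
$a_{n+1}/a_n\to1$, whereas the degree of the conditioned root tends to
infinity.
\end{rem}

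\begin{rem}\label{rem:span}
Similarly, the aperiodicity assumption in the converse of \cite{ad} must
be understood as bearing on trees of positive probability. Take
$p(0)=p(2)=1/2$, $A=\Card$ and $n_0=3$, so that $D(\bt,x)=\Card(\bt)-1$
and $d=2$. The numbers
$u_j=\P(\Card(\tau)=2j+1)=\frac1{j+1}\binom{2j}{j}2^{-2j-1}$ satisfy
$u_{j+1}/u_j\to1$, and we have $a_{2j}=u_j$ and $a_{2j+1}=u_j+u_{j+1}$.
Thus $a_{n+2}/a_n\to1$ and the conditioned tree converges to $\tau^*$. Yet
$a_{2j+1}/a_{2j}\to2$, although $D=1$ for the (non-admissible) tree with
two vertices.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Conditioning on the height}

Since $H(\bt\circledast(\bs,x))=\max(H(\bt),H(\bs)+|x|)$, the height is
additive with $D(\bt,x)=|x|$. Let $\varphi$ be the generating function of
$p$. The numbers $q_n=\P(H(\tau)<n)$ increase strictly to $q_\infty=1$ and
satisfy $q_{n+1}=\varphi(q_n)$. As $a_n=q_{n+n_0}-q_n$, the mean value
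theorem gives $a_{n+1}/a_n=\varphi'(\xi_n)$ for some $\xi_n\in(q_n,1)$,
and this tends to $\mu$. So for every $\mu\le 1$, the tree $\tau$
conditioned on $\{H(\tau)=n\}$ or on $\{H(\tau)\ge n\}$ converges to
$\tau^*$.

\subsection{Conditioning on a tail event, critical case}\label{sec:tail}

Let $\mu=1$, and let $A$ be any functional such that
$A(\bt\circledast(\bs,x))\ge A(\bs)$ always holds and
$\P(A(\tau)\ge n)>0$ for all $n$. For $\B_n=\{A\ge n\}$ we have
$R_n\ge1$, so Proposition \ref{prop:crit} gives the convergence to
$\tau^*$. This is \cite[Theorem 2.1]{he}.

\subsection{Conditioning on the size of a generation, critical case}

Let $\mu=1$ and $\B_n=\{z_n=\alpha_n\}$, where $\alpha_n\ge1$ and
$\P(\tau\in\B_n)>0$. For $n>H(\bt)$,
\[
R_n(\bt,x)=\frac{\P(z_{n-|x|}(\tau)=\alpha_n)}{\P(z_n(\tau)=\alpha_n)}\cdot
\]
Hence Proposition \ref{prop:crit} also contains
\cite[Proposition 6.1]{ad} and its converse.

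\section{Conditioning on the number of vertices with out-degree in a given set}
\label{sec:LA}

In this section $\mu=1$. For $\ca\subset\N$, let $L_\ca(\bt)$ count the
vertices of $\bt$ with out-degree in $\ca$. Fix $\ca$ with
$\alpha:=p(\ca)>0$, and set $\ell_n=\P(L_\ca(\tau)=n)$ and
$I=\{n;\ \ell_n>0\}$. The total progeny and the number of leaves
correspond to $\ca=\N$ and $\ca=\{0\}$. The principal application in
\cite{ad} is the following result (Theorem 5.1 there).

\begin{theo}\label{theo:LA}
Assume \eqref{eq:p} with $\mu=1$, and $p(\ca)>0$. Then
$\dist(\tau\mid L_\ca(\tau)=n)\to\dist(\tau^*)$ as $n\to\infty$ in $I$,
and $\dist(\tau\mid L_\ca(\tau)\ge n)\to\dist(\tau^*)$ as $n\to\infty$.
\end{theo}

The proofs in \cite{ad,he} code the counted vertices by a second GW tree,
following {\sc Rizzolo} \cite{rizzolo}, and then use Dwass' formula and
the strong ratio theorem for random walks. We use instead a law of large
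numbers for the out-degrees. This is the strategy of {\sc Janson}
\cite{janson} for $\ca=\N$. It is also that of \cite{degrees}, where it is
noted that such a law of large numbers is what a general $\ca$ requires.

We need two standard facts. First, a finite tree is determined by its
\emph{word}, the list of its out-degrees in lexicographic order, and
$\P(\tau=\bt)$ is the probability that $\Card(\bt)$ independent variables
of law $p$ spell the word of $\bt$. Hoeffding's inequality
\cite{hoeffding} therefore gives, for $K\subset\N$ and $\delta>0$,
\begin{equation}\label{eq:hoeff}
\P\big(\Card(\tau)=N,\ |L_K(\tau)-Np(K)|\ge\delta N\big)\le2e^{-2\delta^2N}.
\end{equation}
Second, if non-negative integers $N_k$ have a finite sum $N$ and satisfy
$\sum_k(k-1)N_k=-1$, then the number of trees having $N_k$ vertices of
out-degree $k$ for every $k$ is
\begin{equation}\label{eq:count}
(N-1)!\Big/\prod_kN_k!\,,
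\end{equation}
see \cite[Theorem 5.3.10]{stanley}.

\begin{lem}\label{lem:subexp}
The set $I$ is infinite, and for every $\varepsilon>0$ there is $c>0$ such
that $\ell_n\ge ce^{-\varepsilon n}$ for all $n\in I$.
\end{lem}

\begin{proof}
With $D(\bt)=L_\ca(\bt)-\ind_{\{0\in\ca\}}$, we have
$L_\ca(\bt\circledast(\bs,x))=L_\ca(\bs)+D(\bt)$. We claim that there are
$N,m\ge1$ such that
\[
\P(\Card(\tau)=N,\ D(\tau)=m)\ge e^{-\varepsilon m}.
\]
Otherwise, distinguishing whether or not $L_\ca(\tau)\le\alpha N/2$ and
using \eqref{eq:hoeff}, we would have for large $N$
\[
\P(\Card(\tau)=N)\le2e^{-\alpha^2N/2}+Ne^{-\varepsilon(\alpha N/2-1)}.
\]
This contradicts $\E[\Card(\tau)]=\sum_h\mu^h=\infty$.

Fix such $N$ and $m$. Take $\bt$ with $\Card(\bt)=N$ and $D(\bt)=m$, and
graft a finite tree $\bs$ on its last leaf. This replaces the final $0$ in
the word of $\bt$ by the word of $\bs$, so the result determines
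$(\bt,\bs)$. Its probability is $\P(\tau=\bt)\P(\tau=\bs)/p(0)$. Summing
gives $\ell_{n+m}\ge e^{-\varepsilon m}\ell_n$ for all $n$. It remains to
iterate, starting from the least element of $I$ in each residue class
modulo $m$ that meets $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:LA}]
The second assertion is a case of Section \ref{sec:tail}. For the first,
let $\P_n=\P(\,\cdot\mid L_\ca(\tau)=n)$ for $n\in I$, and write
$N=\Card(\tau)$ and $N_k=L_{\{k\}}(\tau)$. Under $\P_n$ we have $N\ge n$.
By \eqref{eq:hoeff} and Lemma \ref{lem:subexp} with $\varepsilon=\delta^2$,
\begin{equation}\label{eq:lln}
\P_n\big(|N_k/N-p(k)|\ge\delta\big)
\le\frac2{\ell_n}\sum_{j\ge n}e^{-2\delta^2j}\longrightarrow0 .
\end{equation}

Let $(\bt,x)$ be admissible. Let $j_k$ be the number of vertices of
$\bt\setminus\{x\}$ with out-degree $k$, and $j=\sum_kj_k$. Note that
$\sum_k(k-1)j_k=0$. Under $\P_n$ and given the counts $(N_k)$, the tree
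$\tau$ is uniform among the trees with these counts. Those lying in
$\T(\bt,x)$ are in bijection with the trees with counts $(N_k-j_k)$. So
for $n>j$, \eqref{eq:count} gives
\[
\P_n\big(\tau\in\T(\bt,x)\bigm|(N_k)_{k\ge0}\big)
=\frac{\prod_kN_k(N_k-1)\cdots(N_k-j_k+1)}{(N-1)(N-2)\cdots(N-j)}\cdot
\]
This quantity lies in $[0,1]$, and by \eqref{eq:lln} it converges in
probability to $\prod_kp(k)^{j_k}=\P(\tau\in\T(\bt,x))$. Hence
$\P_n(\tau\in\T(\bt,x))\to\P(\tau\in\T(\bt,x))$. By the first equality in
\eqref{eq:bayes}, this means that $R_n(\bt,x)\to1$ for
$\B_n=\{L_\ca=n\}$. Proposition \ref{prop:crit}, applied along $I$,
concludes the proof.
\end{proof}

\begin{rem}
In \cite{ad} the limit is taken along the integers $nd_\ca+1$, where
$d_\ca$ is the span of $L_\ca(\tau)-1$. These belong to $I$ for large $n$.
Indeed, grafting shows that the support of $D(\tau)$ is closed under
addition. This suffices if $0\in\ca$. If $0\notin\ca$, this support is
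$I$, and it contains $1$ (take a root with $k\in\ca$ children, all
leaves, where $p(k)>0$).
\end{rem}

\end{document}
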